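\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\e}{\varepsilon}

\title{Tax Transparency and the Price of Equality\\ in the Mirrlees Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A government whose taxes are partly overlooked can redistribute more cheaply, at some cost in honesty. Craig and Sher (2026) prove that under a linear income tax, greater honesty always means less equality. This paper studies the question when the tax schedule is unrestricted. Honesty still lowers utilitarian welfare for every wage distribution, and nothing is gained by targeting misperception at particular incomes. The conflict with equality, however, is no longer universal: full transparency can divide inequality by an arbitrarily large factor. The conflict returns, in a strong form, for a class of log-concave distributions that includes standard specifications. There, for every utilitarian objective with nonincreasing absolute inequality aversion, higher salience raises the price of equality at every quantile, spreads out the social welfare weights, and harms the worst-off. Log-concavity is necessary for optimal taxes to preserve the ranking of individuals at all levels of salience.
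\end{abstract}

\section{Introduction}

Redistribution is costly because people react to taxes, and they react less to taxes they do not fully notice (Chetty, Looney and Kroft, 2009). A government that insists on being understood therefore gives something up. Craig and Sher (2026) ask what. With a linear income tax, they show that raising salience lowers utilitarian welfare and always lowers equality, while efficiency can move either way. They list nonlinear taxes and targeted misperception as matters for further study.

Linearity matters for their argument. With one tax rate there is one way to buy equality, so the government's problem reduces to choosing a point on a curve. With a nonlinear schedule there is a separate instrument at every income. The government can compress one part of the distribution while stretching another, and the welfare weights that guide it respond to all of these choices at once. This paper analyzes that problem, in the model of Mirrlees (1971) with the preferences and misperception used by Craig and Sher. There are three main results.

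First, the conflict between honesty and welfare holds for every wage distribution (Theorem \ref{thm:welfare}). The problem has a hidden convex structure, which gives a unique optimum whether or not there is bunching. A government required to make at least a fraction $s$ of every marginal tax visible makes exactly that fraction visible at all incomes.

Second, in \emph{regular} economies, higher salience raises the price of equality at every point of the distribution (Theorem \ref{thm:main}). Regularity asks for a log-concave density of log wages and bounds the growth of one ratio. The theorem is global, and it needs no functional form for social preferences. It says that the optimal welfare weights undergo a mean-preserving spread. The proof compares two optima at the type where their prices of equality would be furthest out of order. There, the government's preferences require utility to rise faster with the wage when salience is lower, and incentives require it to rise more slowly.

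Third, without regularity the equality result is false (Theorem \ref{thm:reversal}). At any imperfect level of salience, there are wage distributions for which full transparency removes almost all inequality. The reason has no counterpart under an optimal linear tax. Hidden taxes let the government keep a group at work on terms that leave it worse off than people with lower wages. Deception then buys efficiency and gives up equality.

Theorem \ref{thm:main} signs the usual inequality indices (Corollary \ref{cor:indices}). With constant absolute inequality aversion, the government's own measure of equality falls with salience. With constant relative aversion $\rho$, so does every Atkinson measure of order at least $1+\rho$. For the measure of order $\rho$, which is the one Craig and Sher use, I obtain the conclusion under an additional condition that can be checked on the classical full-salience optimum. I have not been able to remove that condition.

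\subsection{Related literature}

The closest work is Craig and Sher (2026), from which I take the ethical framework and the idea of a price of equality. Goldin (2015) studies optimal salience for commodity taxes. Gerritsen (2016), Farhi and Gabaix (2020) and Craig and Slemrod (2024) derive optimality conditions for income taxes when people optimize imperfectly. Formula (\ref{eq:formula}) below is a condition of that kind, extending those of Diamond (1998) and Saez (2001), and I do not claim it as new. Such formulas contain endogenous welfare weights, so they do not by themselves show how the optimum moves.

Comparative statics of nonlinear taxes have been obtained for rational taxpayers and fixed weights by Weymark (1987) and Simula (2010). Ebert (1992) shows that bunching cannot be assumed away, and Simula and Trannoy (2023) use log-concavity to exclude it under rank-dependent weights. Relaxing incentive constraints to downward inequalities plus monotonicity follows Hellwig (2007). The comparison of optima adapts the maximum principle for second-order differential equations.

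\section{A model of misperceived nonlinear taxes}

\subsection{Taxes and salience}

Wages $w$ lie in $(0,\bar w]$, and the labor supply elasticity is $\e>0$. An agent's \textbf{type} is $x=(1+\e)\log w\in(-\infty,\bar x]$. Types have distribution $F$, with a positive and twice continuously differentiable density $f$. Earning $z\ge0$ yields surplus
\[
\sigma(z,x)=z-\frac{\e}{1+\e}\,z^{1+1/\e}e^{-x/\e}.
\]
Surplus is greatest at $z=e^x$, where it equals $S^*(x)=e^x/(1+\e)$.

The government chooses any tax schedule $T$. At salience $s\in(0,1]$, type $x$ picks $z(x)$ to maximize $\sigma(z,x)-sT(z)$, but pays $T(z(x))$. A \textbf{policy} is a schedule together with such choices, satisfying $\int T(z(x))\,dF\ge0$. Write $S(x)=\sigma(z(x),x)$. The agent's \textbf{equivalent consumption} is $c=S-T(z)$, and her perceived payoff is
\begin{equation}\label{eq:V}
V=S-sT(z)=sc+(1-s)S .
\end{equation}
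If $T$ is a linear tax with a lump-sum rebate, this is the model of Craig and Sher, except that wages may be arbitrarily close to zero.

\subsection{Behavioral responses}

Let $t=\sigma_z$ and $R=\sigma_x$, evaluated at $(z(x),x)$. Where $T$ is smooth, $t$ is the perceived marginal rate $sT'$. Direct calculation gives
\begin{equation}\label{eq:basic}
z=e^x(1-t)^\e,\qquad R=\frac{(1-t)z}{1+\e}=S^*(1-t)^{1+\e},\qquad S=\frac{(1+\e t)z}{1+\e}.
\end{equation}
By single crossing and the envelope theorem (Milgrom and Segal, 2002), every policy has $z$ nondecreasing and $V$ equal to a constant plus $\int_{-\infty}^xR$. Conversely, any such pair is implemented by $sT(y)=\sup_x\{\sigma(y,x)-V(x)\}$.

\section{Ethical criteria}

Honesty is measured by $s$, and welfare by $W=\int u(c)\,dF$. The function $u$ is twice continuously differentiable, with $u'>0$ and $u''<0$. Absolute inequality aversion $A=-u''/u'$ is nonincreasing. The domain of $u$ is either $\mathbb R$, or $(0,\infty)$ with $u'(0+)=\infty$, in which case policies must keep $c$ positive. A policy is \textbf{$s$-optimal} if it maximizes $W$ at salience $s$, and $W(s)$ denotes the maximum.

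Following Atkinson (1970), efficiency is $\mu=\int c\,dF$, the equally distributed equivalent is $\xi=u^{-1}(W)$, and \textbf{equality} is $E=\xi/\mu$. The value of public funds, the welfare weights, and their cumulative excess are
\[
\eta=\int u'(c)\,dF,\qquad g=\frac{u'(c)}{\eta},\qquad M(x)=\int_{-\infty}^x(g-1)\,dF .
\]
Note that $M(-\infty)=M(\bar x)=0$. At the margin, the government will give up $M(x)$ units of efficiency to narrow by one unit the gap between all types below $x$ and all types above. At an optimum I call $M(x)$ the \textbf{price of equality at $x$}. A subscript or argument $s$ indicates a value at the $s$-optimal policy.

\section{The conflict between honesty and welfare}

\begin{thm}\label{thm:welfare}
For every $s\in(0,1]$ an $s$-optimal policy exists, and its allocation is unique almost everywhere. Moreover:
\begin{enumerate}
\item[(a)] $W(s)$ is strictly decreasing.
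\item[(b)] Suppose the government may also choose the schedule $\tilde T$ that agents perceive, subject to $\tilde T-sT$ being nondecreasing. It still cannot obtain more than $W(s)$.
\end{enumerate}
\end{thm}

For an increasing tax, the constraint in (b) says that at least a fraction $s$ of each marginal rate is visible. Part (a) implies that the morally efficient policies, those that cannot be improved in welfare or honesty without a loss in the other, are exactly the $s$-optimal ones.

The proof enlarges the feasible set until it is convex.

\begin{defn}
A \textbf{plan} at salience $s$ is a pair $(z,V)$ with $z$ measurable, $0\le z(x)\le e^x$, and
\[
V(x)=D(x)+\int_{-\infty}^xR
\]
for a bounded nondecreasing function $D$. Its $c$ is defined by (\ref{eq:V}), and its revenue is $\int(S-c)\,dF$. It is \textbf{monotone} if $z$ is nondecreasing, and has \textbf{no slack} if $D$ is constant on $(-\infty,\bar x)$.
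\end{defn}

\begin{lem}\label{lem:plans}
In the coordinates $(S,V)$, the set of plans and the set of monotone plans are convex. For every policy, including those in Theorem \ref{thm:welfare}(b), there is a monotone plan with the same $c$ and at least as much revenue. Revenue is strictly higher unless $z\le e^x$ almost everywhere.
\end{lem}

\begin{lem}\label{lem:noslack}
Exactly one monotone plan with nonnegative revenue maximizes $W$, up to null sets. It has zero revenue and no slack. It satisfies $(1-s)g\le1$, and $M>0$ on $(-\infty,\bar x)$. The tax paid, $S-c$, is nondecreasing and nonconstant on that interval.
\end{lem}

Both lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:welfare}]
The plan in Lemma \ref{lem:noslack} has no slack, so it is a policy. Existence, uniqueness and (b) then follow from Lemma \ref{lem:plans}. For (a), let $s'<s$ and keep the $s$-optimal $z$ and $c$. At salience $s'$ the perceived payoff becomes $V+(s-s')(S-c)$. This defines a monotone plan with welfare $W(s)$, zero revenue, and slack. By Lemma \ref{lem:noslack} it is not optimal at $s'$.
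\end{proof}

Appendix \ref{app:domain} shows that a function $u$ on $(0,\infty)$ can be replaced by one on $\mathbb R$, with the same properties, without changing the optimum at any two given levels of salience. In Proposition \ref{prop:rates} and the proof of Theorem \ref{thm:main}, I therefore take the domain to be $\mathbb R$.

\section{Optimal tax rates in regular economies}

Write $\alpha=-f'/f$.

\begin{defn}
The economy is \textbf{regular} if
\[
\text{(R1)}\quad f\text{ is log-concave},\qquad\qquad
\text{(R2)}\quad \frac{d}{dx}\log\frac Ff=\alpha+\frac fF\le\frac1\e .
\]
\end{defn}

Both conditions survive truncation from above. Uniformly distributed wages are regular for every $\e$. Truncated Champernowne and Dagum distributions, $F\propto(1+e^{-ax})^{-k}$, are regular whenever the Pareto parameter satisfies $a\e\le1$. A normal $x$ with standard deviation $\varsigma$, truncated $y$ standard deviations above its mean, is regular if $\e\,[y+\phi(y)/\Phi(y)]\le\varsigma$, where $\phi$ and $\Phi$ are the standard normal density and distribution. For the lognormal calibration of Craig and Sher, without its lower truncation, this allows $\e\le0.35$.

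For $\eta$ in the range of $u'$, call a plan \textbf{$(s,\eta)$-optimal} if it maximizes
\[
L=\int\big[u(c)+\eta(S-c)\big]\,dF
\]
among all plans at salience $s$, monotone or not. Such a plan need not balance the budget. Define
\[
m=M/f,\qquad B=1-(1-s)g,\qquad q=t/(1-t).
\]

\begin{prop}\label{prop:rates}
In a regular economy, $(s,\eta)$-optimal plans exist, and the $s$-optimal policy is $(s,\eta_s)$-optimal. Every $(s,\eta)$-optimal plan has no slack and satisfies $\int u'(c)\,dF=\eta$. On $(-\infty,\bar x)$, the functions $z$ and $c$ are continuously differentiable, $M$, $B$, $z'$ and $c'$ are positive, and
\begin{equation}\label{eq:formula}
q=\frac{m}{\e B},\qquad 0<\frac ts<\frac1{1+\e(1-s)} .
\end{equation}
Furthermore $(1/\e-\alpha)m\ge g-1$, and
\begin{equation}\label{eq:slope}
c'=R\left[1-(1+\e)\frac{1-s}{s}\,t\,\Theta\right],\qquad
\Theta=1+\frac{(1/\e-\alpha)m-(g-1)}{B}+\frac{(1-s)\,m\,|g'|}{B^2}.
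\end{equation}
\end{prop}

So there is no bunching, and the policy is \textbf{order-preserving}: higher types are better off. Every actual marginal rate $t/s$ is below the flat rate that would equalize all utilities. Under a linear tax, order preservation holds for all wage distributions (Craig and Sher, 2026, Lemma 1). Here it forces log-concavity.

\begin{prop}\label{prop:necessity}
In any economy, if $c_s$ is nondecreasing along some sequence $s\to0$, then $f$ is log-concave.
\end{prop}

Both propositions are proved in the Appendix.

\section{The effect of salience on the price of equality}

The main result is the following.

\begin{thm}\label{thm:main}
Let the economy be regular and let $s'<s$. Then $\eta_{s'}<\eta_s$, and
\[
M_{s'}(x)<M_s(x)\qquad\text{for every }x\in(-\infty,\bar x).
\]
Consequently $\int\varphi(g_{s'})\,dF\le\int\varphi(g_s)\,dF$ for every differentiable convex $\varphi$, strictly if $\varphi$ is strictly convex. The lowest level of equivalent consumption is strictly lower at $s$ than at $s'$.
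\end{thm}

A utilitarian free of incentive constraints would equalize the weights $g$. The theorem says that transparency moves them further from equality, in the sense of Rothschild and Stiglitz (1970). The proof has two steps.

\subsection{Comparing prices of equality}

\begin{lem}\label{lem:compare}
In a regular economy, let plan $i$ be $(s_i,\eta_i)$-optimal for $i=1,2$, with $s_2<s_1$ and $\eta_2\le\eta_1$. Then $M_2<M_1$ on $(-\infty,\bar x)$.
\end{lem}

\begin{proof}
Suppose not. Since $M_2-M_1$ vanishes at both ends, it has a nonnegative maximum at an interior point. At that point,
\[
m_2\ge m_1,\qquad g_2=g_1,\qquad g_2'\le g_1'<0 .
\]

Consider first social preferences. We have $u'(c_2)=\eta_2g_2\le\eta_1g_1=u'(c_1)$. Hence $c_2\ge c_1$ and $A(c_2)\le A(c_1)$. Since $|g'|=gA(c)c'$, it follows that $c_2'\ge c_1'>0$.

Now consider incentives. Since $s_2<s_1$ and $g_2=g_1$, we have $0<B_2<B_1$. So $t_2>t_1$ by (\ref{eq:formula}), and $R_2<R_1$ by (\ref{eq:basic}). Both numerators in $\Theta$ are nonnegative. Both are weakly larger for plan 2, because $1/\e-\alpha>0$ by (R2). Thus $\Theta_2\ge\Theta_1\ge1$. The bracket in (\ref{eq:slope}) is therefore smaller for plan 2, and both brackets are positive. Hence $c_2'<c_1'$, a contradiction.
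\end{proof}

Whenever $M_2<M_1$, convexity of $\varphi$ and integration by parts give
\begin{equation}\label{eq:convex}
\int[\varphi(g_1)-\varphi(g_2)]\,dF\ \ge\ \int\varphi'(g_2)(g_1-g_2)\,dF\ =\ -\int(M_1-M_2)\,d\varphi'(g_2)\ \ge\ 0 .
\end{equation}
The last inequality holds because $g_2$ is strictly decreasing. It is strict if $\varphi$ is strictly convex.

\subsection{The value of public funds rises}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take any $(s',\eta_s)$-optimal plan, with welfare $\hat W$, revenue $\Pi$ and weights $\hat g$. Lemma \ref{lem:compare} compares it with the $s$-optimal policy. The function $\varphi(g)=u\big((u')^{-1}(\eta_sg)\big)$ has derivative $-\eta_s/A(c)$, where $u'(c)=\eta_sg$. This derivative is nondecreasing in $g$. So (\ref{eq:convex}) and Theorem \ref{thm:welfare} give
\[
\hat W=\int\varphi(\hat g)\,dF\le\int\varphi(g_s)\,dF=W(s)<W(s').
\]
In particular, the $s'$-optimal policy is not $(s',\eta_s)$-optimal, so $\eta_{s'}\ne\eta_s$. That policy has zero revenue. Since each of the two plans at $s'$ maximizes its own Lagrangian,
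\[
\eta_{s'}\Pi\ \le\ W(s')-\hat W\ \le\ \eta_s\Pi .
\]
The middle term is positive. Hence $\Pi>0$ and $\eta_{s'}<\eta_s$.

Lemma \ref{lem:compare} now applies to the two optimal policies and gives $M_{s'}<M_s$. The claim about $\varphi$ is (\ref{eq:convex}). Dividing $M_{s'}<M_s$ by $F(x)$ and letting $x\to-\infty$ gives $g_{s'}(-\infty)\le g_s(-\infty)$. With $\eta_{s'}<\eta_s$, this yields $c_s(-\infty)<c_{s'}(-\infty)$.
\end{proof}

\subsection{Salience reduces equality}

Let $E_r=\mu^{-1}\big(\int c^{1-r}dF\big)^{1/(1-r)}$ be the Atkinson measure of order $r$, with the geometric mean at $r=1$. Let $c_{\min}=c(-\infty)$.

\begin{cor}\label{cor:indices}
Let the economy be regular.
\begin{enumerate}
\item[(a)] If $A$ is constant, then $E(s)$ is strictly decreasing on $(0,1]$, and the index $\mu-\xi$ of Kolm (1976) is strictly increasing.
\item[(b)] If $u'(c)=c^{-\rho}$, then $c_{\min}/\mu$ and every $E_r$ with $r\ge1+\rho$ are strictly decreasing on $(0,1]$.
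\item[(c)] If $u'(c)=c^{-\rho}$, then $E=E_\rho$ is strictly decreasing on $(0,s]$ whenever the $s$-optimal policy satisfies
\begin{equation}\label{eq:Q}
Q:=(\mu/c_{\min})^{\rho}\,E^{\rho-1}\le1+\rho .
\end{equation}
This holds whenever $(1+\rho)(1-s)\big(1-\frac{\e s}{1+\e}\big)\ge1$. For fixed $F$ and $\rho$, it holds at $s=1$ for all sufficiently small $\e$.
\end{enumerate}
\end{cor}

The proof is in Appendix \ref{app:indices}. With log utility, (\ref{eq:Q}) at $s=1$ asks that the classical Mirrlees optimum guarantee everyone half of mean equivalent consumption. When it does, $E$ falls with salience over the whole range. With $\e=0.25$, the explicit inequality in (c) covers $s\le0.45$ for $\rho=1$ and $s\le0.7$ for $\rho=3$, in every regular economy.

\section{When honesty raises equality}

Some restriction on the wage distribution is unavoidable.

\begin{thm}\label{thm:reversal}
Fix $u$, $\e$ and $s<1$. For every $K$ there is a smooth positive density such that
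\[
1-E(s)>K\,\big(1-E(1)\big)>0 .
\]
If $u$ is isoelastic, the same is true with any given $E_r$, $r>0$, in place of $E$.
\end{thm}

The economy has a large group with almost no earning ability, a large skilled group, and a small group slightly less skilled than the second. Under full salience, keeping the small group at work would require paying a rent to all skilled workers. The government prefers to lose that group's output, and achieves almost perfect equality. With hidden taxes it can keep the small group at work without paying the rent, by offering terms that are worse than not working but do not look so. It accepts the resulting inequality to gain the output. Inequality is small in both regimes, and the theorem concerns the ratio. The proof is in Appendix \ref{app:reversal}.

\section{Conclusion}

Allowing an unrestricted tax schedule separates two claims that hold together under a linear tax. Honesty has a welfare cost in every economy. Whether it also costs equality depends on the distribution of wages. In regular economies it raises the price of equality everywhere and lowers the guaranteed minimum. When wages are clustered, concealment can itself be the source of inequality, and transparency removes it.

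Two questions remain. One is whether condition (\ref{eq:Q}) can be dropped in regular economies. The other is how the results change with income effects, or when people with the same wage differ in what they notice.

\appendix
\numberwithin{equation}{section}
\section{Mathematical proofs}

In Sections \ref{app:foc}, \ref{app:noslack} and \ref{app:rates} the domain of $u$ is $\mathbb R$.

\subsection{Proof of Lemma \ref{lem:plans}}\label{app:plans}

On $[0,e^x]$, surplus is strictly increasing in $z$, so $S\in[0,S^*]$ can replace $z$ as a coordinate. Since $dR/dS=(1-t)/(\e t)$, $R$ is strictly convex in $S$. When two plans are averaged, the new $R$ is at most the average of the old ones, and the integral of the difference is added to $D$. So plans form a convex set. For $x<x'$, the inequality $z(x)\le z(x')$ is equivalent to
\[
S(x')\ge\sigma(z(x),x')=S(x)+\e\big(1-e^{-(x'-x)/\e}\big)R(x),
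\]
which is a convex constraint.

Now let agents respond to $\tilde T$, with $\tilde T-sT$ nondecreasing. Then $z$ is nondecreasing, and $\tilde V=S-\tilde T(z)$ is a constant plus $\int^xR$. We have $-\tilde T(0)\le\tilde V\le\tilde V(\bar x)$ and $\tilde T(z(x))\ge\sigma(z(x),\bar x)-\tilde V(\bar x)$, so $\tilde V$, $S$ and $c$ are bounded. Since $V=\tilde V+(\tilde T-sT)(z)$, the function $V-\int^xR$ is nondecreasing.

Put $\hat z=\min(z,e^x)$, with corresponding $\hat S\ge S$ and $\hat R\le R$. The function $\omega(z,x)=\sigma(\min(z,e^x),x)-\sigma(z,x)$ is nondecreasing in $z$. Its partial derivative $\omega_x$ is continuous and equals $\hat R-R$ along the allocation. Summing increments over fine partitions shows that $\hat S-S-\int^x(\hat R-R)$ is nondecreasing. Keep $c$, and let $\hat V=sc+(1-s)\hat S$. Then
\[
\hat V-\int^x\hat R=\Big[V-\int^xR\Big]+(1-s)\Big[\hat S-S-\int^x(\hat R-R)\Big]+s\int^x(R-\hat R)
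\]
is nondecreasing. So $(\hat z,\hat V)$ is a monotone plan, and revenue has risen by $\int(\hat S-S)\,dF$. \qed

\subsection{Existence and first-order conditions}\label{app:foc}

This section applies both to the class of all plans and to the class of monotone plans.

\emph{Existence.} There is a constant $C$ with $|c-D/s|\le C$ for every plan. Clip $D/s$ to an interval $[a,a+2C]$, choosing $a$ to preserve its mean. Agents who lose end with $c\ge a+C$, and agents who gain end with $c\le a+C$. So revenue is unchanged and $W$ does not fall. We may therefore bound the oscillation of $D$.

The level of $D$ can also be bounded. When $W$ is maximized subject to the budget, the budget binds, because $D$ can be raised by a constant. When $L$ is maximized, $u(c)-\eta c\to-\infty$ as $|c|\to\infty$. In either case we maximize a continuous concave function over a closed, bounded, convex set of pairs $(S,V)$ in $L^2(F)^2$. A maximum exists.

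Maximal welfare is finite and concave as a function of required revenue. So a solution of the budget-constrained problem maximizes $L$ within its class, for some $\eta$.

\emph{First-order conditions.} Let a plan maximize $L$ within its class. Adding constants to $D$ shows that $\eta=\int u'(c)\,dF$. By (\ref{eq:V}) and integration by parts, the derivative of $L$ in a direction $(\delta S,\delta V)$ is
\[
\frac\eta s\Big[\int B\,\delta S\,dF-\int M\,d(\delta V)\Big].
\]
Move toward a plan whose $D$ has an extra upward step, toward one with $D=0$, and toward one with the same $D$ and other incomes $\hat z$. This gives
\begin{gather}
M\ge0,\qquad \int M\,dD=0,\label{eq:slack}\\
\int\big[B(\hat S-S)-m(\hat R-R)\big]\,dF\le0\quad\text{for every $\hat z$ in the class.}\label{eq:VI}
\end{gather}

\emph{A local fact.} Suppose $M(x_0)=0$ with $x_0<\bar x$, and $c$ has a left limit at $x_0$. Since $M\ge0$, we have $g(x_0-)\le1$, and so $B(x_0-)\ge s$. I claim that the following is impossible:
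\begin{equation}\label{eq:local}
t(x_0-)=0\quad\text{and}\quad t(x)=O(x-x_0)\ \text{ as }x\downarrow x_0 .
\end{equation}
Indeed, (\ref{eq:local}) and (\ref{eq:basic}) would give, for $x>x_0$,
\[
S(x)=S^*(x)+O((x-x_0)^2),\qquad V(x)\ge V(x_0-)+S^*(x)-S^*(x_0)+O((x-x_0)^2).
\]
Then $c(x)>c(x_0-)$ just to the right of $x_0$. So $g<1$ and $M<0$ there, contradicting (\ref{eq:slack}).

\subsection{Proof of Lemma \ref{lem:noslack}}\label{app:noslack}

Take an optimal monotone plan. Its $z$ is not almost everywhere zero, since the zero tax would do better. Also $z(-\infty)=0$. So $z$ has a point of increase, meaning a point of $(-\infty,\bar x)$ in the support of $dz$. Define
\[
\Delta=fBt-M(1-t)/\e,\qquad\Lambda(x)=\int_x^{\bar x}\Delta .
\]
In (\ref{eq:VI}), raise incomes above $x$ by a small constant, capped at their efficient levels. Since $\Delta\le0$ where $t=0$, this gives $\Lambda(x)\le0$. Next shrink the increments of $z$ on an interval $I$ by a small proportion. This gives $\int_I\Lambda\,dz\ge0$. Hence $\Lambda$ vanishes, and so is maximal, at every point of increase $x_0$. Therefore
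\begin{equation}\label{eq:onesided}
\Delta(x_0-)\le0\le\Delta(x_0+).
\end{equation}

\emph{$M$ is positive.} Suppose $M(x_0)=0$ at a point of increase. Then $B(x_0-)\ge s$ and (\ref{eq:onesided}) give $t(x_0-)=0$. By monotonicity, $z(x)\ge e^{x_0}$ for $x>x_0$. So (\ref{eq:local}) holds, which is impossible.

Suppose instead that $M$ vanishes inside a maximal interval on which $z$ is constant. There $dc=R\,dx+dD/s\ge0$, so $M$ is concave as a function of $F$. Being nonnegative, it vanishes on the closure of the interval. That closure contains a point of increase, a contradiction. Thus $M>0$ on $(-\infty,\bar x)$, and by (\ref{eq:slack}) there is no slack.

\emph{The bound on $g$.} At a point of increase, (\ref{eq:onesided}) and $M>0$ give $t(x_0+)>0$ and $B(x_0+)\ge0$. On an interval of constancy that starts at such a point, $c$ and $B$ are nondecreasing. On an interval of constancy $(-\infty,x_0)$, income is zero, so $c$ is constant and at least $c(x_0+)$. Hence $B\ge0$ almost everywhere.

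\emph{Taxes.} Up to a constant, $s(S-c)=S-\int^xR$. Its increment over an interval is a limit of sums of terms
\[
\sigma(z(x_{i+1}),x_{i+1})-\sigma(z(x_i),x_{i+1})\ \ge\ t(x_{i+1})\,\big(z(x_{i+1})-z(x_i)\big)\ \ge\ 0 .
\]
The increment is positive around any point of increase, because $t$ is bounded away from zero there.

\emph{Uniqueness.} If two optimal plans had different $S$, their average would be optimal and, by strict convexity of $R$, would have slack. So $z$ is unique, and the budget then determines $V$. \qed

\subsection{Utility defined on $(0,\infty)$}\label{app:domain}

Let $u_\delta$ equal $u$ on $[\delta,\infty)$ and have constant aversion $A(\delta)$ below $\delta$. It satisfies our assumptions on $\mathbb R$, and $u_\delta\ge u$. It suffices to show that, for small $\delta$, the optimal monotone plan for $u_\delta$ has $c>\delta$. That plan is then also the unique optimum for $u$.

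Let $s<1$. The linear tax at rate $1/(1+\e)$ gives a profile $c^L\ge2\underline c$, where $\underline c>0$ can be chosen to depend only on $\e$ and a lower bound for $\int e^xdF$. Optimality on a convex set gives $\int u_\delta'(c)(c^L-c)\,dF\le0$. Since $V$ has mean and oscillation at most $S^*(\bar x)$, we have $c\le2S^*(\bar x)/s$. So for $\delta<\underline c$,
\[
\eta\,\underline c\le\int u_\delta'(c)(c-\underline c)\,dF\le 2u'(\underline c)S^*(\bar x)/s .
\]
By Lemma \ref{lem:noslack}, $u_\delta'(c)\le\eta/(1-s)$. As $u'(0+)=\infty$, this bounds $c$ below by a positive number independent of small $\delta$. The bound depends on $F$ only through $\bar x$ and $\underline c$.

Let $s=1$. Then $c=V$ and the tax paid are both nondecreasing, so $c(-\infty)\le c\le S^*+c(-\infty)$. If $c(-\infty)\le\delta$, welfare is at most $\int u(S^*+\delta)\,dF$, which tends to $\int u(S^*)\,dF\ge-\infty$ as $\delta\to0$. A small linear tax does strictly better than this limit. That is clear if the limit is $-\infty$. Otherwise, by Fatou's lemma, the marginal gain from the tax at rate zero is at least $(1+\e)\int u'(S^*)\big(\int S^*dF-S^*\big)dF>0$. So $c>\delta$ for small $\delta$. \qed

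\subsection{Proof of Proposition \ref{prop:rates}}\label{app:rates}

Existence and $\int u'(c)\,dF=\eta$ were shown in Section \ref{app:foc}. Fix an $(s,\eta)$-optimal plan.

\emph{Step 1: no slack, and smoothness.} By (\ref{eq:VI}), for almost every $x$ the value $S(x)$ maximizes the concave function
\[
S\ \longmapsto\ \frac s\eta\,u\Big(\frac{V(x)-(1-s)S}{s}\Big)+S-m(x)R
\]
on $[0,S^*(x)]$. This function is strictly concave or strictly increasing. So its maximizer is unique and continuous in $(x,V,m)$, and we take $S$ to equal it everywhere. If $B>0$, then $\e Bq=m$. If $B\le0$ and $m>0$, then $z=0$.

Suppose $M(x_0)=0$ with $x_0<\bar x$. Then $B(x_0-)\ge s$, so $t(x_0-)=0$. Since $V(x_0+)\ge V(x_0-)$, the maximizer just to the right also tends to $S^*(x_0)$, and $B(x_0+)\ge s$. So $q=m/(\e B)=O(x-x_0)$, and (\ref{eq:local}) holds. That is impossible. Hence $M>0$ on $(-\infty,\bar x)$, there is no slack, and $z$ is continuous. At the top, $M(\bar x)=0$ gives $B(\bar x)\ge s$ and $q(\bar x)=0$.

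Suppose $z$ has a zero, and let $x_0$ be the largest. Then $B(x_0)\le0$, so $s<1$, while $B(x)>0$ for $x>x_0$. Thus $c(x)>c(x_0)$, which says that $(1-s)S(x)<\int_{x_0}^xR\le\int_{x_0}^xS$. Gronwall's inequality gives $S=0$ above $x_0$, a contradiction. So $z>0$, $B>0$ and $\e Bq=m$ throughout.

With $x$ and $V$ held fixed, $Bq$ has a negative derivative in $z$. By the implicit function theorem, $z$ is continuously differentiable, and hence so are $c$, $g$ and $q$. From (\ref{eq:V}) and (\ref{eq:basic}), with $\Theta:=1+q-\e q'$,
\begin{equation}\label{eq:derivs}
z'=z(1-t)\Theta,\qquad c'=R-\frac{1-s}{s}\,tz'=R\Big[1-(1+\e)\frac{1-s}{s}\,t\,\Theta\Big].
\end{equation}
We also have
\begin{equation}\label{eq:m}
m'=g-1+\alpha m,\qquad (fm')'=f(g'+\alpha'm),\qquad B'=(1-s)gA(c)c' .
\end{equation}

\emph{Step 2: order preservation.} If $s=1$, then $c'=R>0$. Let $s<1$, and put
\[
q^*=\frac{s}{(1+\e)(1-s)},\qquad Z(q)=(1+q)\Big(1-\frac{q^*}{q}\Big).
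\]
By (\ref{eq:derivs}), $c'$ has the sign of $\e q'-Z(q)$.

(i) \emph{Where $c'=0$ and $q<q^*$, the sign of $c'$ changes from negative to positive.} Let $y=1/q$ and $\beta=(g-1)/B$. Note that $\beta>-1$, because $g-1+B=sg$. Consider
\[
Y:=\frac{\e q'-Z(q)}{q}+\frac{\e B'}{B}=\frac{\e m'}{m}-\frac{Z(q)}q=\e\alpha+\beta y+(1+y)(q^*y-1).
\]
The first expression shows that $Y$ has the sign of $c'$. At the point in question, $\beta'=0$ and $q^*y>1$. Also $y'>0$, because $\e q'=Z(q)<0$. Since $\alpha'\ge0$ by (R1),
\[
Y'=\e\alpha'+y'\,(\beta+2q^*y+q^*-1)>0 .
\]

(ii) \emph{Where $c'<0$, we have $q'\ge0$ and $q>q^*$.} Let $(a,b)$ be a maximal interval on which $c'<0$. If $a$ is finite, then $c'(a)=0$, and (i) gives $q(a)\ge q^*$. So $q'(a)\ge0$ and $B'(a)=0$, whence $m'(a)\ge0$. By (\ref{eq:m}), $fm'$ is nondecreasing on $(a,b)$, so $m'\ge0$ there.

If $a=-\infty$, then $g$ is increasing on $(a,b)$, so $M/F$ is positive and increasing. The ratio $F(x)/f(x)=\int_0^\infty f(x-h)/f(x)\,dh$ is nondecreasing by (R1). So again $m'\ge0$.

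In both cases $B'<0$, so $q'\ge0$. Then $Z(q)>\e q'\ge0$, which means $q>q^*$.

(iii) It follows that $q'\ge0$ wherever $q>q^*$, whatever the sign of $c'$. Since $q(\bar x)=0$, we must have $q\le q^*$ everywhere. By (ii), $c'\ge0$, that is, $\e q'\ge Z(q)$. As $Z$ is smooth and $Z(q^*)=0$, if $q$ reached $q^*$ it would stay there. So $q<q^*$, which is the upper bound in (\ref{eq:formula}). By (i), $c'$ never vanishes.

\emph{Step 3: no bunching.} Since $g$ is decreasing, $g-1\le M/F=mf/F\le(1/\e-\alpha)m$ by (R2). Differentiating $\e q=m/B$ and using (\ref{eq:m}) shows that $1+q-\e q'$ equals the expression for $\Theta$ in (\ref{eq:slope}). So $\Theta\ge1$, and $z'>0$ by (\ref{eq:derivs}).

Finally, a plan that maximizes $W$ among all plans with nonnegative revenue is $(s,\eta)$-optimal for some $\eta$. It is therefore monotone, and by Lemma \ref{lem:noslack} it is the $s$-optimal policy. \qed

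\subsection{Proof of Proposition \ref{prop:necessity}}

Take limits along the given sequence, and let $\mu^*=\int S^*dF$. The linear tax at rate $1/(1+\e(1-s))$ gives everyone the same $c$, and this level tends to $\mu^*$. So at the optimum $\xi$ and $\mu$ tend to $\mu^*$. Hence $z\to e^x$ and $c\to\mu^*$ in probability. By monotonicity, the convergence is locally uniform on $(-\infty,\bar x)$.

Income is continuous, because an upward jump would lower $c$. The measure $(t/s)\,dz=d(S-c)$ converges vaguely to $e^xdx/(1+\e)$, while $dz$ converges vaguely to $e^xdx$. By (\ref{eq:onesided}), $\e fBq=M$ at all points of increase.

Let $\nu=\max M$. Since $g$ is nonincreasing, $M$ is concave as a function of $F$. Along a subsequence, $M/\nu$ therefore converges locally uniformly to a positive $\hat M$ that is concave in $F$. Concavity also gives $g-1=O(\nu)$, and so $B=s+O(\nu)$, locally uniformly. Since $M/(\e fB)=q\to0$ at points of increase in a compact interval, $\nu=o(s)$. At such points, then,
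\[
\frac ts=(1+o(1))\,\frac{\nu}{s^2}\,\frac{\hat M}{\e f}.
\]
Comparing the two vague limits shows that $\hat M/f$ is constant. So $f$ is concave as a function of $F$. That is, $f'/f$ is nonincreasing. \qed

\subsection{Proof of Corollary \ref{cor:indices}}\label{app:indices}

(a) With constant $A$ we have $c=\xi-A^{-1}\log g$. So $\mu-\xi=-A^{-1}\int\log g\,dF$, which is strictly increasing by Theorem \ref{thm:main}. Also $\xi$ is decreasing, and it is positive because the zero tax is feasible. Hence $1/E=1+(\mu-\xi)/\xi$ is strictly increasing.

(b) Here $c$ is proportional to $g^{-1/\rho}$, so
\[
E_r=\frac{\big(\int g^{(r-1)/\rho}dF\big)^{-1/(r-1)}}{\int g^{-1/\rho}dF},\qquad
\frac{c_{\min}}{\mu}=\frac{g(-\infty)^{-1/\rho}}{\int g^{-1/\rho}dF}.
\]
For $r\ge1+\rho$, both integrands are convex, and $g^{-1/\rho}$ is strictly convex. Theorem \ref{thm:main} applies, and its proof shows that $g(-\infty)$ is nondecreasing in $s$.

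(c) Let $s'<s$ and $N=M_s-M_{s'}>0$. For $\theta\in[0,1]$ put $g=(1-\theta)g_{s'}+\theta g_s$ and $c=g^{-1/\rho}$. By scale invariance, $E$ and $Q$ take their optimal values for $s'$ and $s$ at the two ends of this path. Note that $Q=g(-\infty)\,\mu/\int gc\,dF$. Since $f\,\partial_\theta g=N'$, integration by parts gives
\[
\frac{d\log E}{d\theta}=\frac1{\rho\mu}\int\frac Ng\left[\frac{g\,\mu}{\int gc\,dF}-(1+\rho)\right]dc .
\]
This is negative whenever $Q\le1+\rho$.

Along the path, $g(-\infty)$ is nondecreasing, and $\mu$ and $\mu/c_{\min}$ are increasing. If $\rho\ge1$, then $\int gc\,dF=\int g^{1-1/\rho}dF$ is nonincreasing, so $Q$ is increasing. If $\rho<1$, the definition of $Q$ shows that $dQ/d\theta>0$ wherever $Q\le1+\rho$. In both cases, $Q\le1+\rho$ at $\theta=1$ implies the same for all $\theta$. Hence $E(s')>E(s)$, and (\ref{eq:Q}) also holds at $s'$. So $E$ is strictly decreasing on $(0,s]$.

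For the explicit condition, use $c'\le R$, $B\le1$, (\ref{eq:basic}) and (\ref{eq:formula}):
\[
\mu-\int gc\,dF=\int M\,dc\le\int MR\,dx=\frac{\e}{1+\e}\int Btz\,dF\le\int\frac{\e t}{1+\e t}\,S\,dF\le\frac{\e s}{1+\e}\,\mu .
\]
With $g\le1/(1-s)$, this gives $1/Q\ge(1-s)\big(1-\frac{\e s}{1+\e}\big)$.

Finally, fix $F$ and $\rho$, set $s=1$, and let $\e\to0$. The economy remains regular. The linear tax at rate $1-\e$ guarantees everyone $(1-\e)\e^\e\int e^xdF$. So $\xi$ and $\mu$ tend to $\int e^xdF$, and $c$ tends to the same limit in probability. Since $0\le c(x)-c_{\min}\le e^x$, so does $c_{\min}$. Hence $Q\to1$. \qed

\subsection{Proof of Theorem \ref{thm:reversal}}\label{app:reversal}

Set $\bar x=0$ and $S_0=S^*(0)$. Fix $h>0$ so small that $e^{-h}>\max(s,2/3)$ and
\begin{equation}\label{eq:nofirstbest}
\sigma(e^{-h},0)-S^*(-h)>(1-s)\big(S_0-S^*(-h)\big).
\end{equation}
This is possible because both differences equal $S_0h+O(h^2)$. For small $p$, take any smooth positive density that gives mass $p$ to $I_M=[-h,-h+p^2]$, and mass $(1-p-p^2)/2$ to each of $I_L=(-\infty,\log p^2]$ and $I_H=[-p^2,0]$. The remaining mass is $p^2$. Below, $C$ and $\kappa$ denote positive constants independent of $p$.

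Let $\mu^*=\int S^*dF$, which tends to $S_0/2$. For a plan with zero revenue define
\[
H=\int(S^*-S)\,dF,\qquad J=\int(c-\mu^*)^2dF,\qquad\psi(c)=u(\mu^*)+u'(\mu^*)(c-\mu^*)-u(c).
\]
The variance of $c$ is $J-H^2$, and the welfare loss is
\[
u(\mu^*)-W=u'(\mu^*)H+\int\psi(c)\,dF .
\]
On compact subsets of the domain of $u$, $\psi(c)$ lies between positive multiples of $(c-\mu^*)^2$. By convexity of $\psi$, the lower bound requires only that $c$ be bounded above, or that $|c|$ be bounded if the domain is $\mathbb R$.

\emph{At salience $s$, the variance is at least $\kappa p$.} The optimal $c$ stays in a fixed compact subset of the domain, by (\ref{eq:V}) and Section \ref{app:domain}. For $x\in I_M$ and $x'\in I_H$, incentive compatibility says
\[
s\big(c(x')-c(x)\big)+(1-s)\big(S(x')-S(x)\big)\ge\sigma(z(x),x')-S(x).
\]
By (\ref{eq:nofirstbest}) and continuity, for small $p$ the quantity $S^*-S+(c-\mu^*)^2$ is at least $\kappa$ at $x$ or at $x'$. So it is at least $\kappa$ on all of $I_M$ or on all of $I_H$. Hence $H+J\ge\kappa p$.

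Now consider the benchmark
\[
z^\circ=e^x\mathbf 1_{x\ge-h},\qquad c^\circ=S_0\,(1-F(-h))+(S^*-S_0)\mathbf 1_{x\ge-h}.
\]
It has zero revenue. Its $D$ is constant apart from a jump of $S^*(-h)-sS_0>0$, so it is a monotone plan. It has $H^\circ=O(p^2)$ and $J^\circ=O(p)$, and $c^\circ$ is bounded away from zero. The optimum does at least as well, so $H=O(p)$.

Mix the optimum with the benchmark, putting weight $\theta$ on the latter. The mixture has output loss $(1-\theta)H+\theta H^\circ$ and squared deviation at most $2J+2\theta^2J^\circ$. It cannot be better than the optimum, so
\[
\theta H\le C\,(J+\theta^2p+p^2).
\]
Combine this with $H+J\ge\kappa p$, and fix $\theta$ small. We obtain $J\ge\kappa p$ with a new $\kappa$. Since $H^2=O(p^2)$, the claim follows.

\emph{At full salience, the variance is $o(p)$.} Consider the monotone plan with $z=e^x\mathbf 1_{I_H}$, no slack and zero revenue. It has $c=\mu^*+O(p)$ uniformly. Its loss, and hence the optimal loss, is at most
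\begin{equation}\label{eq:loss}
u'(\mu^*)\,p\,S^*(-h)+O(p^2).
\end{equation}
So $J=O(p)$ at the optimum. The optimal $c=V$ is nondecreasing, and since $c'=R\le e^x$, it varies by at most $p^2$ on each of $I_L$ and $I_H$. Both intervals have mass near $1/2$. Hence $c-\mu^*\to0$ uniformly.

For $x\in I_M$, incentive compatibility gives $\sigma(z(x),0)-\sigma(z(x),x)\le c(0)-c(x)\to0$. So $z\to0$ uniformly on $I_M$, and $H\ge pS^*(-h)-o(p)$. Comparing with (\ref{eq:loss}) gives $\int\psi(c)\,dF=o(p)$, and so $J=o(p)$.

In both regimes $c$ lies in a fixed compact subset of the domain, and $\mu\to S_0/2$. By Taylor's theorem, $1-E$ lies between positive multiples of the variance. So does $1-E_r$ when $u$ is isoelastic. The variance at full salience is positive, because $M>0$. Letting $p\to0$ proves the theorem. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

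Atkinson, A. B. (1970). On the measurement of inequality. \emph{Journal of Economic Theory} 2.

Chetty, R., A. Looney and K. Kroft (2009). Salience and taxation: Theory and evidence. \emph{American Economic Review} 99.

Craig, A. and I. Sher (2026). Tax salience: How requiring transparency affects the price of equality. arXiv:2605.30081.

Craig, A. and J. Slemrod (2024). Tax knowledge and tax manipulation: A unifying model. \emph{Journal of Political Economy Microeconomics} 2.

Diamond, P. (1998). Optimal income taxation: An example with a U-shaped pattern of optimal marginal tax rates. \emph{American Economic Review} 88.

Ebert, U. (1992). A reexamination of the optimal nonlinear income tax. \emph{Journal of Public Economics} 49.

Farhi, E. and X. Gabaix (2020). Optimal taxation with behavioral agents. \emph{American Economic Review} 110.

Gerritsen, A. (2016). Optimal taxation when people do not maximize well-being. \emph{Journal of Public Economics} 144.

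Goldin, J. (2015). Optimal tax salience. \emph{Journal of Public Economics} 131.

Hellwig, M. (2007). A contribution to the theory of optimal utilitarian income taxation. \emph{Journal of Public Economics} 91.

Kolm, S.-C. (1976). Unequal inequalities I. \emph{Journal of Economic Theory} 12.

Milgrom, P. and I. Segal (2002). Envelope theorems for arbitrary choice sets. \emph{Econometrica} 70.

Mirrlees, J. (1971). An exploration in the theory of optimum income taxation. \emph{Review of Economic Studies} 38.

Rothschild, M. and J. Stiglitz (1970). Increasing risk: I. A definition. \emph{Journal of Economic Theory} 2.

Saez, E. (2001). Using elasticities to derive optimal income tax rates. \emph{Review of Economic Studies} 68.

Simula, L. (2010). Optimal nonlinear income tax and nonlinear pricing: Optimality conditions and comparative static properties. \emph{Social Choice and Welfare} 35.

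Simula, L. and A. Trannoy (2023). Bunching in rank-dependent optimal income tax schedules. \emph{Social Choice and Welfare} 60.

Weymark, J. (1987). Comparative static properties of optimal nonlinear income taxes. \emph{Econometrica} 55.

\endgroup
\end{document}
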